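\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Epstein--Glaser subtraction without Lorentz counterterms.\\
Universal weights and their optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weight function in an Epstein--Glaser subtraction cannot be Lorentz
invariant, and covariance is customarily restored by counterterms. We show
that these are avoidable. For each spacetime dimension $d\geq3$ and each number
of vertices, one explicit Schwartz weight makes the plain $W$- and
$T$-subtractions covariant, for all degrees of divergence and all spins at
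once. We determine exactly how fast such a weight can decay. In particular,
the rate $\exp(-|x|^\alpha)$ is attainable if and only if $\alpha<1/2$; for PCT
covariant amplitudes, if and only if $\alpha<1$. In massless theories the
weight can have compact support, and for primitive graphs it can be a sharp
cutoff. A covariant subtraction rule in momentum space follows.
\end{abstract}

\section{Introduction}

In causal perturbation theory~\cite{EG}, a Feynman amplitude is renormalized by
extending it, as a distribution, to the points where all its vertices coincide.
One subtracts from each test function its Taylor polynomial, damped by a
weight~$w$. The $W$-subtraction of Epstein and Glaser damps the whole
polynomial; the $T$-subtraction of Gracia-Bond\'{\i}a~\cite{GB} damps only its
top part. No nonzero test function is Lorentz invariant, so both procedures
are expected to spoil covariance.

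The repair has a long history. Epstein and Glaser used analyticity in momentum
space to reduce the problem to the compact group $SO(4)$. Popineau and
Stora~\cite{PoSt} identified the defect as a group cocycle, necessarily
trivial. Counterterms that trivialize it were computed by Bresser, Pinter and
Prange~\cite{BPP} in one variable, and recursively by Prange~\cite{Prange} in
general. Lazzarini and Gracia-Bond\'{\i}a~\cite{LG} proved that for the
$T$-subtraction only counterterms of top order are needed. Later, D\"utsch and
Fredenhagen~\cite[App.~D]{DF} obtained the covariant extension by applying a
polynomial in a Casimir operator to a noncovariant one. Bahns and
Wrochna~\cite{BW} assembled corrections of this kind into one linear map,
defined for all degrees of divergence, which also restores scaling properties.
The theory of massless amplitudes was systematized by Nikolov, Stora and
Todorov~\cite{NST}. Covariant regularizations, such as the dimensional
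one~\cite{DFKR}, offer another route, which exploits the particular form of the
propagators.

In the subtraction schemes just listed, covariance is first lost and then
recovered. Here we prove that it need not be lost. The weight does not have to
be invariant; it is enough that no covariant amplitude can detect its lack of
invariance. We construct one weight with this property for \textit{all}
covariant amplitudes with a given number of vertices. With it, every
counterterm in the main theorem of~\cite{LG} is zero. We also give a necessary
and sufficient condition on the decay of such a weight. For a fixed degree and
spin, a suitable weight could be obtained by letting the Casimir polynomial
of~\cite{DF} act on an ordinary cutoff. The difficulty is to handle all degrees
and spins together, as the time ordered products of arbitrary composite fields
require, and we show that no smooth weight of compact support can do so.

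Our weight is an average of Euclidean cutoffs over all inertial observers,
taken with a signed density. The ingredients are classical: Weyl's unitary
trick, the cocycle of~\cite{PoSt}, and the indeterminacy of the Stieltjes
moment problem~\cite{Stieltjes,Duran,Koosis,DJS}. To our knowledge, their
combination into a universal weight, and the resulting thresholds, are new.

Section~2 recalls the subtractions and Section~3 builds the average. The main
result is proved in Section~4. Massless theories are the subject of Section~5.
Section~6 contains explicit formulae, and Section~7 the rule in momentum space.

\section{Weighted subtractions and their covariance defect}

Minkowski space has dimension $d\geq3$ and metric $\eta$ of signature
$(+,-,\dots,-)$. We write $G$ for the connected Lorentz group, $K$ for the
rotations, $e_0$ for the unit time vector and $\HH=Ge_0$ for the hyperboloid of
velocities. A graph with $n+1$ vertices gives a distribution in
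$x=(x_1,\dots,x_n)\in\R^N$, where $N=dn$ and $x_{n+1}=0$. We use the permutation
invariant Euclidean norm
$$
|x|^2=\sum_{1\leq i<j\leq n+1}\ \sum_{\mu=0}^{d-1}(x_i^\mu-x_j^\mu)^2,
$$
and the action $g\phi(x)=\phi(g^{-1}x)$. Let $\cP_k$ be the space of polynomials
of degree at most $k$, and $j^k\phi\in\cP_k$ the Taylor polynomial of $\phi$ at
the origin. Let $\cS_\infty$ be the closed subspace of $\cS(\R^N)$ of functions
vanishing to infinite order at the origin. The test functions supported in
$\R^N\setminus\{0\}$ are dense in it.

An \textit{amplitude} is a continuous linear map $f$ from $\cS_\infty$ to a
finite dimensional complex space $V$. Equivalently, it is the restriction to
$\R^N\setminus\{0\}$ of a tempered distribution. It is \textit{covariant} if
\begin{equation}
\pr{f}{g\phi}=D(g)\pr{f}{\phi}\qquad(g\in G)
\label{cov}
\end{equation}
for a continuous representation $D$ of $G$ on $V$. Spinor indices are included,
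since a covariant amplitude takes its values in the subspace where the rotation
by $2\pi$ acts trivially. Call $\cC_1$ the class of all covariant amplitudes.

Every finite dimensional representation of $G$ is completely reducible and
extends holomorphically to the complex Lorentz group $SO(d,\C)$. For even $d$
that group contains $-1$. We then call $\cC_2$ the class of PCT covariant
amplitudes, those for which \eqref{cov} holds also with $g=-1$. Products of
Feynman propagators and their derivatives belong to it. The index
$\eps\in\{1,2\}$ will label the two classes, and $\eps=2$ always presupposes
that $d$ is even.

We need the following standard fact~\cite[Sec.~5]{BF}. Let $f$ have scaling
degree less than $N+k+1$, and let $\vartheta$ be a test function equal to~1 near
the origin. For $\phi\in\cS$ with $j^k\phi=0$, the limit
$$
\pr{f}{\phi}:=\lim_{R\to\infty}\pr{f}{(1-\vartheta(Rx))\phi}
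$$
exists and does not depend on $\vartheta$. It equals $\pr{\tilde f}{\phi}$ for
every tempered extension $\tilde f$ of scaling degree less than $N+k+1$. As
$g\vartheta$ is another cutoff, \eqref{cov} remains true for these~$\phi$.

A \textit{weight} is a Schwartz function $w$ such that $w-1$ vanishes to
infinite order at the origin. The two subtractions of order $k$ are
$$
W_w\phi=\phi-w\,j^k\phi,\qquad
T_w\phi=\phi-j^{k-1}\phi-w\,(j^k\phi-j^{k-1}\phi).
$$
They act on amplitudes by transposition. For $T_w$ the condition $w(0)=1$ is
enough, but $f$ must be well behaved at infinity. We apply $T_w$ to the
associate homogeneous amplitudes of massless theories. With $\cE=x\cdot\del$,
say that $f$ is \textit{of type} $(k,p)$ if $(\cE+N+k)^{p+1}f=0$. Then
\begin{equation}
f(sx)=s^{-N-k}\sum_{q=0}^p(\log s)^q f_q(x),
\label{scal}
\end{equation}
where the $f_q$ are again of type $(k,p)$, and covariant if $f$ is. The pairing
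of $f$ with a polynomial of degree less than $k$ converges at infinity, because
the $i$th dyadic shell contributes $O(i^p2^{-i})$. The limit does not depend on
the cutoff used, so \eqref{cov} persists.

An extension $\tilde f$ is covariant when $g\tilde f=\tilde f$, where
$\pr{g\tilde f}{\phi}:=D(g)\pr{\tilde f}{g^{-1}\phi}$. Taking Taylor polynomials
commutes with $g$. Hence $gW_wg^{-1}=W_{gw}$, and likewise for~$T_w$. For
covariant $f$ this gives the familiar defects~\cite{Prange,LG}
\begin{equation}
\begin{aligned}
\pr{gW_wf-W_wf}{\phi}&=\pr{f}{(w-gw)\,j^k\phi},\\
\pr{gT_wf-T_wf}{\phi}&=\pr{f}{(w-gw)(j^k\phi-j^{k-1}\phi)}.
\end{aligned}
\label{defect}
\end{equation}
Accordingly, we call a weight \textit{universal for} $\cC_\eps$ if
\begin{equation}
\pr{f}{(w-gw)P}=0\quad\text{for all $f\in\cC_\eps$, all $g\in G$ and all
polynomials $P$.}
\label{univ}
\end{equation}
For such a weight, $W_wf$ and $T_wf$ are covariant as they stand, whenever they
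are defined. If $w$ is even, PCT covariance is preserved too.

\section{Signed averages over the Lorentz group}

We begin with two facts on moments. Both are variants of results going back to
Stieltjes and Carleman~\cite{Stieltjes,Koosis,DJS}, and we prove them in the
form needed. Let $\Omega\geq0$ be nondecreasing on $[0,\infty)$, and put
$$
I(\Omega)=\int_1^\infty\Omega(\tau)\,\tau^{-3/2}\,d\tau .
$$

\smallskip\noindent{\bf (M1)} \textit{Suppose $I(\Omega)<\infty$, and let
$\gamma$ be a probability measure on $[-1,1]$. There is a real continuous
function $m$ on $[2,\infty)$ such that $\tau^je^{\Omega(\tau)}m(\tau)$ is
integrable for every $j\geq0$, and $\int_2^\infty Pm\,d\tau=\int P\,d\gamma$ for
every polynomial~$P$.}
\smallskip

To see this, set $\Psi(r)=\Omega(r^2+2)+\sqrt r$ and
$r_j=\inf\{r\geq1:\Psi(r)\geq j\}$ for $j\geq1$. For $r\geq1$, at most $\Psi(r)$
of the $r_j$ are less than $r$, and at least $\Psi(r)-1$ of them do not
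exceed~$r$. Therefore $\sum_j1/r_j\leq\int_1^\infty\Psi(r)r^{-2}dr<\infty$. On
the plane cut along $[2,\infty)$ define
$$
\Phi(z)=\prod_{j\geq1}\Bigl(1+\frac{e\,\zeta}{r_j}\Bigr)^{-1},\qquad
\zeta=\sqrt{2-z},\quad\Re\zeta\geq0 .
$$
This function is holomorphic, has no zeros, is real on $(-\infty,2)$, and is
continuous up to both sides of the cut. Since
$|1+e\zeta/r_j|\geq\max(1,e|\zeta|/r_j)$ and $|z|\leq|\zeta|^2+2$, we have
$$
|\Phi(z)|\leq e^{1-\Psi(|\zeta|)}\leq e^{1-\Omega(|z|)-\sqrt{|\zeta|}}
\qquad(|\zeta|\geq1).
$$
Cauchy's formula for $P\Phi$ thus has no contribution from infinity, and for
$y\in[-1,1]$ it reads
$$
P(y)\Phi(y)=\frac1\pi\int_2^\infty
\frac{P(\tau)\,\Im\Phi(\tau+i0)}{\tau-y}\,d\tau .
$$
Dividing by $\Phi(y)$ and integrating against $\gamma$ proves (M1), with
\begin{equation}
m(\tau)=\frac{\Im\Phi(\tau+i0)}{\pi}\int\frac{d\gamma(y)}{(\tau-y)\,\Phi(y)}\,.
\label{density}
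\end{equation}

\smallskip\noindent{\bf (M2)} \textit{Suppose $I(\Omega)=\infty$ and
$\Omega(e^t)$ is convex in $t$. Let $\sigma$ be a complex measure on
$[-1,\infty)$ which has on $(1,\infty)$ a density bounded by
$C\tau^Ae^{-\Omega(\tau)}$, with $A\geq0$ an integer. If all moments of $\sigma$
vanish, then $\sigma=0$.}
\smallskip

Indeed, the vanishing of the moments gives, for every integer $l\geq0$,
$$
F(z):=\int\frac{d\sigma(\tau)}{\tau-z}
=z^{-l}\int\frac{\tau^l\,d\sigma(\tau)}{\tau-z}\,.
$$
Let $R=|z|$, and let $L$ be the right derivative of $\Omega(e^t)$ at $t=\log R$.
By convexity, $e^{-\Omega(\tau)}\leq e^{-\Omega(R)}(R/\tau)^L$ for all $\tau>0$.
Also $L\to\infty$ as $R\to\infty$, since otherwise $I(\Omega)$ would be finite.
For large $R$ take $l=\lfloor L\rfloor-A-2$. Then
$\int|\tau|^l\,d|\sigma|\leq C'R^Le^{-\Omega(R)}$, where the interval $[-1,1]$ is
handled by the same inequality at $\tau=1$. Thus
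$$
|F(z)|\leq C'|z|^{A+3}e^{-\Omega(|z|)}
$$
for large $z$ at distance at least 1 from $[-1,\infty)$. All points $z=-\xi^2$
with $\Re\xi\geq2$ satisfy this distance condition. So $F(-\xi^2)$ is bounded
and holomorphic in that half plane, and
$\int\log|F(-(2+iy)^2)|\,(1+y^2)^{-1}dy=-\infty$. A bounded holomorphic function
with divergent logarithmic integral vanishes identically~\cite[Ch.~III]{Koosis}.
Hence $F=0$, and $\sigma=0$ by Stieltjes inversion.

\medskip

We now turn to the group. From here on $\gamma$ is the probability measure
proportional to $(1-y^2)^{(d-3)/2}dy$, the law of one coordinate on the unit
sphere of~$\R^d$. Let $\omega\geq0$ be nondecreasing on $[0,\infty)$, with
\begin{equation}
\int_1^\infty\frac{\omega(s)}{s^{1+\eps/2}}\,ds<\infty .
\label{crit}
\end{equation}
This says that $I(\Omega)<\infty$ for $\Omega(\tau)=\omega(2\tau^{1/\eps})$.
Apply (M1) to the image of $\gamma$ under $y\mapsto y^\eps$, and change variables
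to $s=\tau^{1/\eps}$. We get a real measure $\kappa$ on $[1,\infty)$ such that,
for all polynomials $P$ and all $j\geq0$,
\begin{equation}
\int P(s^\eps)\,d\kappa(s)=\int P(y^\eps)\,d\gamma(y),\qquad
\int s^je^{\omega(2s)}\,d|\kappa|(s)<\infty .
\label{kappa}
\end{equation}
Let $a_t$ be the boost of rapidity $t$ along the first axis. Define $\nu$ to be
the signed measure on $G$ obtained by writing $g=k_1a_tk_2$, with $k_1,k_2$
distributed by the Haar measure of $K$, and $s=\cosh t$ by~$\kappa$. Its total
mass is~1. It can take the place of a normalized Haar measure in the following
sense.

\smallskip\noindent{\bf (M3)} \textit{Let $\pi$ be a finite dimensional
representation of $G$; if $\eps=2$, assume $\pi(-1)=1$. Then
$\int\pi(g)\,d\nu(g)$ is the canonical projector $\Pi$ onto the invariant
vectors.}
\smallskip

For the proof, put $Q=\int_K\pi(k_1)\,dk_1$. The imaginary boosts $a_{i\theta}$
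form a circle group of period $2\pi$, so $Q\pi(a_t)Q$ is a Laurent polynomial
in~$e^t$. It is even in $t$, because for $d\geq3$ a rotation conjugates $a_t$
to~$a_{-t}$. Hence
$$
Q\,\pi(a_t)\,Q=Z(\cosh t)
$$
for an operator valued polynomial $Z$. Its degree is at most the largest
eigenvalue of the boost generator. If $\eps=2$, then $a_{t+i\pi}=-k_1a_t$ with
$k_1=\mathrm{diag}(1,1,-1,\dots,-1)\in K$, and so $Z$ is even.

Let $U\simeq SO(d)$ be the compact form of the complex Lorentz group that
preserves $\R\oplus i\R^{d-1}$. Each $h\in U$ can be written
$k_1a_{i\theta}k_2$, and under the Haar measure of $U$ the variable
$\cos\theta=(he_0)^0$ has law~$\gamma$. By \eqref{kappa},
$$
\int\pi(g)\,d\nu(g)=\int Z\,d\kappa=\int Z\,d\gamma
=\int_UQ\pi(h)Q\,dh=\int_U\pi(h)\,dh .
$$
The last integral is $\Pi$, as $U$ and $G$ are connected real forms of the same
complex group.

\section{Lorentz covariance without counterterms}

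Our main result is the following.

\smallskip\noindent{\bf (A)} \textit{Let $d\geq3$ and $n\geq1$. Let
$\omega\geq0$ be nondecreasing, with $\omega(e^t)$ convex. A weight that is
universal for $\cC_\eps$ and obeys}
\begin{equation}
|w(x)|\leq Ce^{-\omega(|x|)}
\label{decay}
\end{equation}
\textit{exists if and only if \eqref{crit} holds. In that case $w$ can be chosen
real, and invariant under rotations, space and time reflections, and
permutations of the vertices. If \eqref{crit} fails, no Schwartz function with
$w(0)=1$ and \eqref{decay} makes $T_w$ covariant, even on the scalar associate
homogeneous amplitudes of $\cC_\eps$; nor does any weight obeying \eqref{decay}
make $W_w$ covariant on them.}
\smallskip

In particular, $\omega(s)=s^\alpha$ is allowed exactly when $\alpha<\eps/2$.
Compactly supported, Gaussian and exponentially decreasing weights are excluded
for both classes.

\medskip

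We prove existence first. Choose a real smooth function $\chi$ on $[0,\infty)$,
equal to 1 near 0 and supported in $[0,1]$. Put $w_0(x)=\chi(|x|)$ and
\begin{equation}
w=\int_Ggw_0\;d\nu(g).
\label{weight}
\end{equation}
The function $gw_0(x)=\chi(|x|_u)$ depends on $g$ only through the velocity
$u=ge_0$, where
$$
|x|_u^2=\sum_{i<j}\bigl[\,2\,(u\cdot(x_i-x_j))^2-(x_i-x_j)^2\,\bigr]
$$
is the Euclidean norm of the observer~$u$. The stated symmetries of $w$ can be
read off from this.

For $g=k_1a_tk_2$, the operator norms of $g$ and $g^{-1}$ are
$e^{|t|}\leq2s$. So every Schwartz seminorm of $gw_0$ grows at most
polynomially in~$s$. By \eqref{kappa}, the integral
$w-w_0=\int(gw_0-w_0)\,d\nu$ converges in $\cS_\infty$, and $w$ is a weight.
Moreover, $gw_0(x)\neq0$ requires $|x|\leq2s$. Hence
$$
|w(x)|\leq\sup|\chi|\int_{2s\geq|x|}d|\kappa|(s)\leq Ce^{-\omega(|x|)} .
$$

Now fix $f\in\cC_\eps$ and $k\geq0$. The group acts on $\mathrm{Hom}(\cP_k,V)$ by
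$(gb)(P)=D(g)\,b(g^{-1}P)$. Define a continuous map $c$ from $G$ to this space by
$$
c(g)(P)=\pr{f}{(gw_0-w_0)P}.
$$
By \eqref{cov}, it is a cocycle: $c(gh)=c(g)+g\,c(h)$. If $\eps=1$, let $M$ be
the whole of $\mathrm{Hom}(\cP_k,V)$. If $\eps=2$, let $M$ be the subspace fixed
by~$-1$. It contains every $c(g)$, because $gw_0-w_0$ is even and $f\in\cC_2$.
The formula
$$
\pi(g)(b,\lambda)=(gb+\lambda\,c(g),\,\lambda)
$$
defines a representation on $M\oplus\C$. By complete reducibility it is
equivalent to the sum of $M$ and the trivial representation. In particular
$\pi(-1)=1$ when $\eps=2$, and (M3) applies in both cases. The vector
$$
\int\pi(g)(0,1)\,d\nu(g)=(a,1),\qquad a(P)=\pr{f}{(w-w_0)P},
$$
is therefore invariant, which means $a-ga-c(g)=0$. On the other hand,
\eqref{cov} gives $(ga)(P)=\pr{f}{(gw-gw_0)P}$. Thus
$$
\pr{f}{(w-gw)P}=\bigl(a-ga-c(g)\bigr)(P)=0 .
$$
Since $w$ does not depend on $f$, $D$ or $k$, this proves \eqref{univ}.

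One can say which covariant extension has been obtained. The map $\Pi c$ is a
continuous homomorphism from $G$ to a vector space, hence zero, and so
$\Pi a=0$. Therefore $T_wf$ differs from $T_{w_0}f$ by the unique counterterm
that restores covariance and has no invariant component. This is the canonical
choice made in~\cite{LG} for scalar two-point amplitudes. The expression for $a$
gives it in closed form for every $n$, degree and spin.

\medskip

We pass to the converse. Suppose that $w(0)=1$, that \eqref{decay} holds, and
that one of the two subtractions is covariant on the scalar associate
homogeneous amplitudes of~$\cC_\eps$. Let $P$ be a homogeneous polynomial on
$\R^d$, of degree $l$ divisible by~$\eps$. By \eqref{defect},
\begin{equation}
\pr{f}{(w-gw)P(x_1)}=0
\label{test}
\end{equation}
for every such amplitude of type $(l,p)$, whatever $p$ may be.

We test this on Riesz distributions in the variable $x_1\in\R^d$. With $H$ the
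Heaviside function, take
$$
R_z=\frac{H(x^0)\,(x^2)_+^z}{\Gamma(z+1)\Gamma(z+d/2)}\quad\text{if }\eps=1,
\qquad R_z=(x^2\pm i0)^z\quad\text{if }\eps=2 .
$$
The first family is entire~\cite{Riesz}. The other two are meromorphic, with
only simple poles, at $z=-d/2-j$ for $j=0,1,\dots$, and residues proportional to
$\square^j\delta$ \cite[Ch.~III, Sec.~2.4]{GS}. All are invariant and
homogeneous of degree~$2z$.

Put $\psi(x_1)=(w-gw)(x_1,0,\dots,0)P(x_1)$ and $z_0=-(d+l)/2$. As $j^l\psi=0$,
the function $z\mapsto\pr{R_z}{\psi}$ is holomorphic for $\Re z>z_0-1$. Take any
Laurent coefficient of $R_z$ at $z_0$, and multiply it by
$\delta(x_2)\cdots\delta(x_n)$. The product has scaling degree at most $N+l$.
Off the origin it is a scalar amplitude of $\cC_\eps$, of type $(l,p)$ for
some~$p$. By \eqref{test}, $\pr{R_z}{\psi}$ vanishes to infinite order at $z_0$,
and so identically.

For $\eps=2$ we combine the two signs by means of
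$$
e^{i\pi z}(x^2-i0)^z-e^{-i\pi z}(x^2+i0)^z=2i\sin(\pi z)\,(x^2)_+^z ,
$$
and fold the backward cone onto the forward one. Define $v(x_1)=w(x_1,0,\dots,0)$
if $\eps=1$, and $v(x_1)=w(x_1,0,\dots,0)+w(-x_1,0,\dots,0)$ if $\eps=2$. For
$r>0$ set
$$
\ell_r(P)=\int_\HH v(ru)P(u)\,du ,
$$
with $du$ the invariant measure. In both cases we have shown that, for large
$\Re z$,
$$
\int_0^\infty r^{2z+d+l-1}\bigl[\ell_r(P)-\ell_r(P\circ g)\bigr]\,dr=0 .
$$
The bracket is continuous in $r$, bounded by a power of $1/r$ near zero, and
rapidly decreasing at infinity. By uniqueness of the Mellin transform it
vanishes. Thus $\ell_r$ is an invariant functional on the homogeneous
polynomials of degree $l$, and $\ell_r(P)=\ell_r(\Pi P)$.

Take $P=(x^0)^l$. The invariant polynomial $\Pi P$ is constant on $\HH$, with
value $\int_U((he_0)^0)^l\,dh=\int y^l\,d\gamma$. Consequently
\begin{equation}
\int_\HH v(ru)\,(u^0)^l\,du=\ell_r(1)\int y^l\,d\gamma(y),
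\qquad l=0,\eps,2\eps,\dots
\label{moments}
\end{equation}
Let $\sigma$ be the image of $v(ru)\,du$ under $u\mapsto(u^0)^\eps$, minus
$\ell_r(1)$ times the image of $\gamma$ under $y\mapsto y^\eps$. By
\eqref{moments}, all its moments vanish. By \eqref{decay}, its density on
$(1,\infty)$ is at most $C\tau^de^{-\Omega(\tau)}$, with
$\Omega(\tau)=\omega(r\tau^{1/\eps})$.

If \eqref{crit} fails, then $I(\Omega)=\infty$, and (M2) gives $\sigma=0$. The
part coming from $\gamma$ lives on $[-1,1]$. So, for every $s>1$, the mean of
$v(ru)$ over the sphere $u^0=s$ is zero. Letting $s\to1$ and then $r\to0$ yields
$v(0)=0$, whereas $v(0)=\eps$. This contradiction completes the proof of~(A).

\medskip

For real $w$ the two signs of $i0$ are related by conjugation. The obstruction
for $\eps=2$ then comes already from the Feynman type amplitudes
$(x^2-i0)^{-j}\log^q(x^2-i0)$. Note also that \eqref{moments} with $l=2$ reads
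$\int_\HH v(ru)((u^0)^2-1/d)\,du=0$. So a universal weight cannot be
nonnegative, which explains why the usual cutoffs fail.

\section{Massless amplitudes}

The converse just proved used arbitrarily high powers of logarithms. With a
given number of vertices, a massless theory produces only boundedly many, and
compact support becomes possible again. Let $w$ be the weight \eqref{weight},
with $\eps=1$.

\smallskip\noindent{\bf (B)} \textit{Fix $p\geq0$. In what follows the degree
$k\geq0$ and the spin are arbitrary.}

\textit{{\rm(i)} There is a compactly supported weight $w^\flat$, equal to $1$
near the origin, such that $T_{w^\flat}f=T_wf$ for all $f$ of type $(k,p)$.}

\textit{{\rm(ii)} There is a smooth positive function $\rho$ on
$\R^N\setminus\{0\}$, homogeneous of degree one, such that for every $\mu>0$ the
$T$-subtraction with the sharp cutoff $H(1-\mu\rho)$ is covariant on all
covariant amplitudes of type $(k,0)$.}

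\textit{{\rm(iii)} There is a compactly supported weight $w^\sharp$ such that
$W_{w^\sharp}f=T_{w^\sharp}f$ for all $f$ of type $(k,p)$, and this extension is
covariant whenever $f$ is.}
\smallskip

The starting point is that $T_wf$ depends on only a few radial moments of the
weight. Let $\psi\in\cS_\infty$ satisfy
\begin{equation}
\int_0^\infty\psi(rx)\,(\log r)^q\,\frac{dr}{r}=0
\qquad(0\leq q\leq p,\ |x|=1).
\label{radial}
\end{equation}
The same then holds for all $x\neq0$. The function
$$
\psi_1(x)=\int_0^1\psi(rx)\,\frac{dr}{r}=-\int_1^\infty\psi(rx)\,\frac{dr}{r}
$$
lies in $\cS_\infty$: the first expression controls it at the origin, and the
second at infinity. It obeys $\cE\psi_1=\psi$, and integration by parts shows
that it satisfies \eqref{radial} for $q\leq p-1$. Iterating, we get
$\psi=\cE^{p+1}\psi_{p+1}$ with $\psi_{p+1}\in\cS_\infty$. For $f$ of type $(k,p)$
and $P$ homogeneous of degree $k$, it follows that
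$$
\pr{f}{\psi P}=(-1)^{p+1}\pr{(\cE+N)^{p+1}(Pf)}{\psi_{p+1}}=0 .
$$
Hence two weights whose difference satisfies \eqref{radial} give the same
$T$-extension.

For (i), choose real $\beta_0,\dots,\beta_p\in C_c^\infty(1,2)$ with
$\int\beta_q(r)(\log r)^{q'}dr/r=\delta_{qq'}$, and put
$$
w^\flat(x)=w_0(x)+\sum_{q=0}^p\beta_q(|x|)\int_0^\infty
(w-w_0)\Bigl(\frac{rx}{|x|}\Bigr)(\log r)^q\,\frac{dr}{r}\,.
$$
Then $w-w^\flat$ satisfies \eqref{radial}.

For (ii), take the geometric mean of the norms of all observers:
\begin{equation}
\log\rho(x)=\int_G\log|g^{-1}x|\;d\nu(g).
\label{rho}
\end{equation}
The derivatives of the integrand grow polynomially in $s$, locally uniformly
for $x\neq0$. So $\rho$ is smooth, and it is homogeneous of degree one because
$\nu$ has mass~1. Frullani's integral gives
$$
\int_0^\infty\bigl(w-\chi\circ\rho\bigr)(rx)\,\frac{dr}{r}
=\int_G\log\frac{\rho(x)}{|g^{-1}x|}\,d\nu(g)=0 .
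$$
Thus $T_{\chi\circ\rho}f=T_wf$ is covariant for covariant homogeneous~$f$. This
holds for every smooth compactly supported profile $\chi$ equal to 1 near zero,
with the same~$\rho$. In polar coordinates with radius $r=\rho(x)$, a homogeneous
$f$ is a power of $r$ times a distribution on $\{\rho=1\}$. Its $T$-subtraction
therefore makes sense for discontinuous profiles too, and depends on the profile
only through the number $\int_0^\infty(\chi(r)-H(1-r))\,dr/r$. A smooth $\chi$ can
be chosen that gives the same number as $H(1-\mu r)$. This proves (ii).

For (iii), apply (M1) with $\Omega=0$ and the point mass at zero in place
of~$\gamma$. We get a real measure on $[2,\infty)$ with moments $1,0,0,\dots$,
all absolutely convergent. Let $\lambda$ be its $(p+1)$-fold multiplicative
convolution power. The entire function $\int s^z\,d\lambda(s)$ equals 1 at $z=0$,
and has zeros of order at least $p+1$ at $z=1,2,\dots$ Put
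$$
w^\sharp(x)=\int w^\flat(sx)\,d\lambda(s).
$$
The integral of $w^\flat(s\,\cdot)-w^\flat$ converges in $\cS_\infty$, and
$s\geq2$. So $w^\sharp$ is a weight of compact support. By \eqref{scal}, each
dilated weight $w^\flat(s\,\cdot)$ has vanishing $T$-defect on covariant
amplitudes of type $(k,p)$. The defect is linear in the weight, so the same is
true of~$w^\sharp$. Finally,
$$
\pr{W_{w^\sharp}f-T_{w^\sharp}f}{\phi}=\pr{f}{(1-w^\sharp)\,j^{k-1}\phi}.
$$
Let $P$ be homogeneous of degree $k-j$, with $j\geq1$. By \eqref{scal},
$\pr{f}{(1-w^\flat(s\,\cdot))P}$ equals $s^j$ times a polynomial in $\log s$ of
degree at most~$p$. Its integral against $\lambda$ is zero, which proves (iii).

\medskip

These weights keep the symmetries of $w$, and they can be used throughout the
renormalization recursion. The commutator of $\cE$ with $T_w$ produces only
derivatives of $\delta$ of order exactly $k$, which $\cE+N+k$ annihilates. So a
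$T$-extension raises the logarithmic order $p$ by at most one. Logarithmic
orders add under causal factorization~\cite{NST}. By induction, a massless graph
with $n+1$ vertices has $p\leq n-1$ before its last extension. One compactly
supported weight for each $n$ therefore renormalizes all massless graphs, with or
without subdivergences. Lorentz covariance, permutation symmetry and associate
homogeneity are preserved at each step, and no correction is needed.

\section{Explicit weights and an example}

Any function $\Phi$ with the properties used in the proof of (M1) can be
inserted in \eqref{density}. The choice $\Phi(z)=\exp(-\sqrt2\,(2-z)^{1/4})$
leads to the oscillating factor of Stieltjes' famous example~\cite{Stieltjes}.
For $d=4$ and $\eps=1$ it gives
$$
m(s)=\frac{2}{\pi^2}\,e^{-(s-2)^{1/4}}\sin\bigl((s-2)^{1/4}\bigr)
\int_{-1}^1\frac{e^{\sqrt2\,(2-y)^{1/4}}\sqrt{1-y^2}}{s-y}\,dy .
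$$
Write $\bar w_s(x)$ for the mean of $\chi(|x|_u)$ over the observers with
$u^0=s$. Then
$$
w(x)=\int_2^\infty m(s)\,\bar w_s(x)\,ds
$$
is a universal weight in four dimensions, for any number of vertices.

If only finitely many degrees and spins are wanted, a finite sum will do.
Suppose $k\leq k_0$, and that the boost generator of $D$ has eigenvalues of
modulus at most~$j_0$. The polynomial $Z$ of Section~3 then has degree at most
$k_0+j_0$. We may replace $\kappa$ by any quadrature rule for $\gamma$ that is
exact in this degree and has its nodes in $[1,\infty)$; Lagrange interpolation
provides one. For even scalar amplitudes in $d=4$ with $k\leq2$, we need only
$\int d\kappa=1$ and $\int s^2d\kappa=1/4$. So
\begin{equation}
w=\tfrac54\,\bar w_1-\tfrac14\,\bar w_2
\label{two}
\end{equation}
makes both subtractions covariant for all even scalar amplitudes that are at
most quadratically divergent, whatever the number of vertices.

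Let us check this on the sunset graph of massless $\varphi^4_4$ theory, where
$f=(x^2-i0)^{-3}$. Put $w_u=\chi(|x|_u)$. The covariant distribution
$$
Y^{\mu\nu}=\tfrac18\bigl(\del^\mu\del^\nu-\tfrac14\eta^{\mu\nu}\square\bigr)
(x^2-i0)^{-1}
$$
equals $(x^\mu x^\nu-\frac14\eta^{\mu\nu}x^2)f$ off the origin. By covariance
and tracelessness,
$\pr{Y^{\mu\nu}}{w_u}=C\,(u^\mu u^\nu-\frac14\eta^{\mu\nu})$. To find $C$, take
$u=e_0$ and Euclidean polar coordinates, in which $x^0=r\cos\theta$ and
$x^2=r^2\cos2\theta$. Since $\int_0^\infty\del_0^2w_u\,r\,dr=\cos2\theta$, we get
$\pr{(x^2-i0)^{-1}}{\del_0^2w_u}=2\pi^2$. Together with
$\square(x^2-i0)^{-1}=4\pi^2i\,\delta$, this gives $C=\pi^2(2-i)/6$.

The trace part is a logarithmically divergent scalar, whose cocycle is a
homomorphism and so vanishes. Hence
$$
\pr{f}{(w_u-gw_u)\,x^\mu x^\nu}=\frac{\pi^2(2-i)}{6}
\bigl(u^\mu u^\nu-(gu)^\mu(gu)^\nu\bigr).
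$$
An ordinary Euclidean cutoff thus breaks Lorentz invariance, whatever its
profile. For the weight \eqref{two}, the tensor $u^\mu u^\nu$ is replaced by its
average
$$
\tfrac54\,\mathrm{diag}(1,0,0,0)-\tfrac14\,\mathrm{diag}(4,1,1,1)
=\tfrac14\,\eta^{\mu\nu},
$$
and the defect disappears.

\section{Subtraction in momentum space}

The BPHZ subtraction at zero momentum is covariant, but in general it does not
exist for massless fields. Known remedies are the soft masses of Lowenstein and
Zimmermann~\cite{LZ}, subtraction at a spacelike momentum followed by
counterterms~\cite{Prange}, and the rule of~\cite{LG} for a single external
momentum. A universal weight gives a rule for any number of momenta, with no
counterterms.

Let $f$ be covariant, of scaling degree less than $N+k+1$. Take any tempered
extension $\tilde f$ with the same bound, covariant or not. Write
$F(p)=\pr{\tilde f}{e^{ipx}}$ for its Fourier transform, and define
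$\hat w\in\cS$ by $w(x)=\int e^{iqx}\hat w(q)\,dq$. We have
$$
\pr{W_wf}{\phi}=\pr{\tilde f}{\phi}-\sum_{|\alpha|\leq k}
\frac{\del_\alpha\phi(0)}{\alpha!}\,\pr{\tilde f}{wx^\alpha}.
$$
The Fourier transform of $W_wf$ is therefore
\begin{equation}
F_{\rm ren}(p)=F(p)-\sum_{|\alpha|\leq k}\frac{p^\alpha}{\alpha!}
\int\hat w(q)\,\del_\alpha F(q)\,dq .
\label{bphz}
\end{equation}
This is the BPHZ rule for the overall divergence, with $\hat w$ in place
of~$\delta(q)$. The integrals are pairings of a tempered distribution with a
Schwartz function. They exist whatever the thresholds or exceptional momenta of
$F$ may be. The result does not depend on $\tilde f$, and it is covariant
by~(A). Equivalently, the normalization conditions
$\pr{\del_\alpha F_{\rm ren}}{\hat w}=0$ for $|\alpha|\leq k$ single out a
covariant extension, although $\hat w$ is not invariant.

\section{Outlook}

In three or more dimensions, the loss of Lorentz covariance in the
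Epstein--Glaser subtraction comes from the choice of weight, and the price of
avoiding it is given exactly by \eqref{crit}. The restriction on the dimension is
necessary. For $d=2$ the amplitude $\phi\mapsto\int_0^\infty\phi(r,r)\,dr/r$ is
invariant, but a boost of rapidity $t$ changes any extension of it by
$\pm t\delta$ plus derivatives of~$\delta$.

We have not addressed unitarity, field equations or Ward identities, which may
still call for finite covariant renormalizations. It would be interesting to
know which of these conditions can also be built into the weight.

\end{document}
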